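# Skin-effect thresholds of eigenstates and quenches in an interacting quasiperiodic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics on short nonreciprocal generalized Aubry-André chains suggested that low-energy localized states resist the non-Hermitian skin effect, both as eigenstates and after a quench. We study this question rigorously at finite density in the thermodynamic limit, and find that the two diagnostics disagree. In the limits of low filling or weak interaction, low-lying eigenstates resist up to the one-particle Lyapunov exponent at the Fermi level, and this threshold is sharp for the ground state. A quench, whatever its energy, develops the skin effect as soon as either end of the many-body spectrum does. At the couplings of the numerical study, for any nonreciprocity $0<g<1$ and small enough filling, the low-lying eigenstates stay centered. Every product state is nevertheless driven to the boundary in a time linear in the length. For arbitrary bounded potentials, interactions and fillings, we also give a size-independent upper bound on the dynamical threshold.

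*Introduction.*—Random and quasiperiodic potentials can pin interacting particles in one dimension, as in many-body localization (MBL). Nonreciprocal hopping instead drives them toward an open end, which is the non-Hermitian skin effect (NHSE). For one particle, the competition is decided by comparing the nonreciprocity $g$ with the inverse localization length [2]. For free fermions, the same comparison underlies the pinning of tilted flux lines [2,3].

With interactions, the evidence is numerical or heuristic. Non-Hermitian MBL was found by exact diagonalization [4] and used to extract localization lengths [5]. Wang *et al.* [1] studied a quasiperiodic chain with a mobility edge, using eigenstates of five particles and quenches of three. They concluded from both that thermal states acquire the NHSE easily, while low-energy MBL states survive to large $g$. Gliozzi *et al.* [6] argued for a threshold $g=1/\xi$ by assuming local integrals of motion of range $\xi$. Related work treats steady currents [7], clean ground states [8] and many-body mobility edges [9]. We know of no earlier proof, at finite density, of a threshold for the interacting open chain of Ref. [1].

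In this Letter we prove such thresholds without assuming MBL or thermalization. They confirm the resilience of the lowest eigenstates in the limits of low filling and of weak interaction. In the same limits, they show that the dynamical resilience reported in Ref. [1] does not survive in long chains.

Our main tool bounds real-time skin dynamics by a positive imaginary-time kernel of the Hermitian chain. It combines Perron-Frobenius positivity with the logarithmic inequality familiar from the theory of quantum decay [10]. The longer proofs are in the Supplemental Material below.

*Model.*—We take $N$ fermions on an open chain of $L$ sites, with unit hopping:

$$H_g=\sum_{j=1}^{L-1}\big[-e^{g}c_j^\dagger c_{j+1}-e^{-g}c_{j+1}^\dagger c_j+Vn_jn_{j+1}\big]+\sum_{j=1}^Lv_jn_j .\tag{1}$$

The generalized Aubry-André potential [11] is $v_j=2\lambda\cos\theta_j/(1-\alpha\cos\theta_j)$, with $\theta_j=2\pi qj+\phi$, $q=(\sqrt5-1)/2$ and $|\alpha|<1$. The phase $\phi$ is arbitrary. Reference [1] uses $\lambda=0.45$, $\alpha=-0.8$, $V=1$ and filling $1/6$.

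Let $X=\sum_jjn_j$ be the dipole moment. Then $H_g=e^{-gX}H_0e^{gX}$ [2]. As in Ref. [6], we measure the NHSE by the dipole moment of the normalized right state,

$$\bar x=\langle X\rangle/(NL).$$

Asymptotic notation refers to $L\to\infty$ with $N/L\to\rho\in(0,1)$. A flat profile has $\bar x=1/2$, and complete accumulation has $\bar x=\rho/2$.

Product states are labeled by configurations $\sigma=(x_1<\dots<x_N)$. A sequence of them is *uniform* if $\max_x|\sum_{j\le x}n_j-\rho x|=o(L)$. Density waves are uniform, and so is the state that fills the $N$ deepest sites.

Let $h$ be the Hermitian one-particle operator on $\mathbb Z$. Denote its spectral edges by $e_\pm$, its integrated density of states by $\mathcal N$, and its Lyapunov exponent by $\gamma$. We use the following known results.

1. The eigenvalue distributions of the restrictions $h_I$ to intervals converge to $d\mathcal N$, uniformly in the position of $I$. The function $\mathcal N$ is continuous, takes values in $\mathbb Z+q\mathbb Z$ on gaps, and satisfies $\gamma(z)=\int\ln|z-E|\,d\mathcal N(E)$ [12]. The exponent $\gamma$ is continuous [13].
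2. On the spectrum, put $b=|\lambda+\alpha E/2|$. Then $\gamma(E)=0$ for $b\le1$. For $b>1$, Avila's acceleration equals one and [14]
$$\gamma(E)=\ln\frac{b+\sqrt{b^2-\alpha^2}}{1+\sqrt{1-\alpha^2}}.\tag{2}$$
3. Near energies with $\gamma>0$ and acceleration one, $\mathcal N$ is Hölder continuous with every exponent below $1/2$ [15].

The lowest and highest free many-body states have Fermi levels $\mu_-$ and $\mu_+$, defined by $\mathcal N(\mu_-)=\rho$ and $\mathcal N(\mu_+)=1-\rho$. Whenever these appear, we assume $\rho\notin\mathbb Z+q\mathbb Z$. They are then unique and lie in the spectrum.

For the potential of Ref. [1], $v$ ranges over $[-4.5,0.5]$. Hence $e_-\le-4.5$ and $0.5\le e_+\le2.5$.

The sites with $\theta_j$ within $\pi/6$ of $\pi$ have density $1/6$, are pairwise nonadjacent, and have $v_j<-2.5$. The same holds near $\theta=0$, with $v_j>0$. At $\rho=1/6$, the min-max principle therefore gives $\mu_-\le-2.5$ and $\mu_+\ge0$. Equation (2) yields

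$$\gamma(e_-)>1,\quad\gamma(e_+)=0,\qquad \gamma(\mu_-)>\tfrac12,\quad\gamma(\mu_+)=0\ \ (\rho=\tfrac16).\tag{3}$$

*Skin effect in low-lying eigenstates.*—We first show that eigenstates near the bottom of the spectrum resist the NHSE.

**Theorem 1.** Let $V\ge0$ and $0\le g<\gamma_F:=\gamma(\mu_-)$. For all $\delta\ge0$ and $\Delta>0$, every right eigenstate with energy at most $\delta N$ above the ground state obeys

$$\Big|\bar x-\frac12\Big|\le\frac{\gamma_F+g}{\gamma_F-g}\left[\frac{\mathcal N(\mu_-+\Delta)-\mathcal N(\mu_--\Delta)}{\rho}+\frac{\delta+Vf_\rho}{\Delta}\right]+o(1).\tag{4}$$

Here $f_\rho=\min(1,C\rho^3)$, and $C$ depends only on the potential.

At fixed filling, the bracket tends to zero as $\delta,V\to0$, on taking $\Delta=\sqrt{\delta+V}$. At fixed $V$ and $g<\gamma(e_-)$, take $\delta=\rho^3$ and $\Delta=\rho^{5/2}$. Hölder continuity with exponent $0.45$ then makes the bracket $O(\rho^{1/8})$. Both thresholds are sharp.

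**Theorem 2.** For large $L$, the right ground state has the following properties.

(a) Let $V\ge-2$ and $g>\gamma(e_-)$. For every $\epsilon>0$ there is $\rho_0>0$ such that $\bar x\le\epsilon$ whenever $N\le\rho_0L$.

(b) Let $g>\gamma(\mu_-)$. There are $c,V_0>0$ such that $\bar x\le\frac12-c$ whenever $|V|\le V_0$.

*Dynamical properties and experimental observables.*—We now consider the no-jump evolution of a product state, $|\psi_t\rangle\propto e^{-iH_gt}|\sigma\rangle$. We average over times of order $T$ with the Poisson weight,

$$[\bar x]_T=\int_{-\infty}^\infty\frac{T\,dt}{\pi(t^2+T^2)}\,\bar x(t).$$

The function $\bar x(t)$ is even and almost periodic. Thus only $t\ge0$ is needed, and $T\to\infty$ gives the usual long-time average.

Consider the two operators

$$K_-=H_0,\qquad K_+=-(-1)^XH_0(-1)^X .$$

Both have hopping amplitudes $-1$ in the configuration basis. In fact, $K_+$ is $H_0$ with $(v,V)$ replaced by $(-v,-V)$. Let $K$ be either of them, with ground energy $E_0$ and positive normalized ground state $\psi_0$. Define

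$$k_T(\tau,\sigma)=\langle\tau|e^{-T(K-E_0)}|\sigma\rangle\in(0,1].$$

**Lemma 1.** For every finite chain, all $g,T>0$ and all configurations $\sigma,\tau$, the quench from $\sigma$ satisfies

$$NL\,[\bar x]_T\le X(\tau)-g^{-1}\ln k_T(\tau,\sigma).\tag{5}$$

*Proof.* Let $\varphi$ be a unit vector and $Z=\|e^{-gX}\varphi\|^2$. In the normalized state $e^{-gX}\varphi/\sqrt Z$, Jensen's inequality gives $e^{2g\langle X\rangle}\le\langle e^{2gX}\rangle=1/Z$. Also $Z\ge e^{-2gX(\tau)}|\varphi(\tau)|^2$. Hence

$$\langle X\rangle\le X(\tau)-g^{-1}\ln|\varphi(\tau)|.\tag{6}$$

The evolved state has this form with $\varphi=e^{-iH_0t}|\sigma\rangle$. Since $H_0$ is real, $|\varphi(\tau)|=|f(t)|$, where $f(z)=\langle\tau|e^{iz(K-E_0)}|\sigma\rangle$.

The function $f$ is entire and bounded by one in the upper half-plane. The Poisson-Jensen inequality therefore gives $[\ln|f|]_T\ge\ln|f(iT)|=\ln k_T(\tau,\sigma)$. Averaging Eq. (6) proves the claim. ∎

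The kernel $k_T$ is a sum over paths with positive weights. Any family of paths therefore gives a lower bound on it, with no interference to control. Suitable families yield our main result.

**Theorem 3.**

(a) *Low filling.* Suppose that $\gamma(e_+)=0$ and $V\le2$, or that $\gamma(e_-)=0$ and $V\ge-2$. For all $g,\epsilon>0$ there are $\rho_0,C,L_0>0$ such that **every** product state satisfies

$$[\bar x]_T\le\epsilon\qquad\text{for }N\le\rho_0L,\quad L\ge L_0,\quad T\ge CL .$$

(b) *Weak interaction.* Let $g>\min\{\gamma(\mu_-),\gamma(\mu_+)\}$. There are $c,C,V_0>0$ such that, for $|V|\le V_0$ and large $L$, uniform product states satisfy $[\bar x]_T\le\frac12-c$ for all $T\ge CL$.

(c) *Arbitrary couplings.* Take any bounded potential, any $V$ and any $g>0$. Put $\Omega=2+|V|+\sup v-\inf v$. Uniform product states satisfy

$$[\bar x]_T-\frac\rho2\le\frac{g_*}{g}\,\frac{1-\rho}2+o(1),\qquad g_*=\ln\frac{2e\Omega}{1-\rho},\tag{7}$$

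at a time $T\sim(1-\rho)L/(2\Omega)$. For all $T\ge2L/\Omega$, every product state satisfies $[\bar x]_T-\rho/2\le2g^{-1}\ln(e\Omega)+o(1)$.

The theorem puts no condition on the energy of the initial state. Part (c) gives a macroscopic displacement for $g>g_*$. The logarithmic growth of $g_*$ with disorder matches the strong-disorder scaling of the one-particle threshold [2,6].

The collapse in part (a) also erases the memory measured in Ref. [1]. The generalized imbalance used there obeys $\mathcal I_{\rm gen}\le N^{-1}\sum_{j\in\sigma}\langle n_j\rangle$. For uniform $\sigma$, splitting this sum at $j=yL$ bounds it by $y+\bar x/y+o(1)$. Choosing $y=\sqrt\epsilon$ gives

$$[\mathcal I_{\rm gen}]_T\le2\sqrt\epsilon+o(1).$$

Both observables require only site-resolved densities.

*The phase diagram in the thermodynamic limit.*—Combining Eq. (3) with the theorems gives the following thresholds for the potential of Ref. [1]. The limit in the first column is taken after $L\to\infty$.

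| Regime | Ground state | Quench from any uniform product state |
|---|---|---|
| $V=1$, $\rho\to0$ | $g_c=\gamma(e_-)>1$ | $g_c=0$ |
| $\rho=1/6$, $V\to0^+$ | $g_c=\gamma(\mu_-)>1/2$ | $g_c=0$ |

In particular, fix $V=1$, any $0<g<1$ and any $\epsilon>0$, and take a sufficiently small nonzero filling. In long chains, all eigenstates within $\rho^3N$ of the ground energy have $|\bar x-\frac12|\le\epsilon$. Yet every product state, including the one that fills the deepest sites, has $[\bar x]_T\le\epsilon$ for all $T\ge CL$. Sorting the initial states by energy therefore leaves no resilient region.

The proofs explain the disagreement. An eigenstate has a fixed energy, but a product state has positive weight on both extremal eigenstates. In the dilute chain, its weight on the highest state is at least $e^{-\epsilon NL}$ when $\gamma(e_+)=0$. The gauge factor amplifies that component by $e^{cgNL}$, which wins in a long chain.

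*Conclusion.*—We have proved thresholds for the many-body NHSE at finite density and nonzero interaction. They show that eigenstates and quenches define different phase diagrams in the presence of a mobility edge.

The scope of these results has limits. The constants $\rho_0$ and $V_0$ depend on $g$, so we have not proved a vanishing threshold at fixed $\rho$ and fixed $V\ne0$. At $V=1$ and $\rho=1/6$ together, our explicit dynamical bound is only Eq. (7), with $g_*<4$. Theorem 1 concerns the center of mass near the bottom of the spectrum, and does not establish MBL.

Lemma 1 nevertheless holds at all parameters. As $T\to\infty$, $k_T(\tau,\sigma)\to\psi_0(\tau)\psi_0(\sigma)$, so the lemma becomes a test involving only a sign-free ground state.

## Supplemental Material

Below, $K$ is either $K_-$ or $K_+$. We denote its potential by $w$ and its interaction by $U$. The symbols $h$, $\mathcal N$ and $\gamma$ refer to the potential $w$, and $e_0$ is the bottom of the spectrum of $h$.

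Put $\chi_I(z)=\det(z-h_I)$. By result 1,

$$|I|^{-1}\ln|\chi_I(z)|\to\gamma(z),\tag{S1}$$

uniformly in the position of $I$ and locally uniformly for $z$ outside the convex hull of the spectrum.

### S1. Positivity estimates

In the path expansion of $e^{-TK}$, discarding paths or raising the diagonal of $K$ can only lower the entries. Positivity and the spectral theorem also give

$$k_{T+T'}(\tau,\sigma)\ge k_T(\tau,\sigma')k_{T'}(\sigma',\sigma),\qquad k_T(\sigma,\sigma)\ge\psi_0(\sigma)^2,\qquad\psi_0(\tau)\ge k_T(\tau,\sigma)\psi_0(\sigma).\tag{S2}$$

Let $A$ be the adjacency matrix of configurations, so that $\|A\|\le2N$. The diagonal entries of $K-E_0$ are at most $\Omega N$. Hence, entrywise,

$$k_\theta\ge e^{-\Omega N\theta}e^{\theta A}.\tag{S3}$$

**Lemma 2.** For $\sigma=(x_i)$ and $\tau=(y_i)$, put $d=\sum_i|x_i-y_i|$. For every integer $R\ge\min(L,\,N+\max_i|x_i-y_i|)$ and every $\theta>0$,

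$$k_{R\theta}(\tau,\sigma)\ge\theta^{d}e^{-\Omega NR\theta}.$$

In particular, for $d>0$ and $T=d/(\Omega N)$,

$$k_T(\tau,\sigma)\ge\big(d/(e\Omega NL)\big)^d .\tag{S4}$$

*Proof.* Use $R$ time slots of length $\theta$. If particle $i$ must move left, let it make its $n$th hop in slot $i+n$. If it must move right, use slot $N+1-i+n$. All these slots are at most $R$, because $i\le x_i,y_i\le L-N+i$.

The $n$th target of a left-moving particle is $x_i-n$. At the start of that slot, particle $i-1$ is at or to the left of $\max(x_{i-1}-n,y_{i-1})<x_i-n$. Right-moving particles are treated symmetrically. Thus the hops in each slot are allowed and use disjoint bonds.

By Eq. (S3), a slot containing $m$ hops has weight at least $\theta^me^{-\Omega N\theta}$. Multiplying these weights gives the first bound. The choice $R=L$, $\theta=d/(\Omega NL)$ gives Eq. (S4). ∎

*Proof of Theorem 3(c).* Take $\tau=(1,\dots,N)$. For uniform $\sigma$, we have $d=X(\sigma)-X(\tau)\sim N(L-N)/2$. Equations (5) and (S4) give Eq. (7).

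With $R=L$ and $\theta=1/\Omega$, Lemma 2 gives $k_{L/\Omega}\ge(e\Omega)^{-NL}$ between any two configurations. Some configuration $\sigma_*$ has $\psi_0(\sigma_*)^2\ge L^{-N}$. Go from $\sigma$ to $\sigma_*$, wait there using Eq. (S2), and then go to $\tau$. This gives $k_T\ge(e\Omega)^{-2NL}L^{-N}$ for all $T\ge2L/\Omega$. Apply Eq. (5). ∎

We need two further facts. Let $u>0$ be the ground state of $h_L=h_{[1,L]}$, with energy $e_1\ge e_0$, and put $r_j=u_{j+1}/u_j$. The eigenvalue equation gives $r_j^{\pm1}\le\Omega$ and

$$h_L-e_1=B^\dagger B,\qquad (Bf)_j=r_j^{1/2}f_j-r_j^{-1/2}f_{j+1}.\tag{S5}$$

As for the ferromagnetic XXZ chain [16], this splits $K-Ne_1$ into bond terms. Each term is nonnegative on an empty or singly occupied bond. On a doubly occupied bond it equals $r_j+r_j^{-1}+U\ge2+U$. Therefore

$$E_0\ge Ne_0\qquad\text{if }U\ge-2.\tag{S6}$$

**Lemma 3.** On every interval $I$, the lowest level of $h_I$ is at most $e_0+C/|I|^2$.

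*Proof.* Apply the IMS localization formula, with a partition of unity at scale $\ell$, to an approximate ground state. This gives a unit vector $f$, supported on $\ell$ consecutive sites, with energy at most $e_0+C/\ell^2$.

As a function of the phase, $\langle f,hf\rangle-e_0$ is nonnegative and has a uniformly bounded second derivative. Its square root is therefore uniformly Lipschitz. Changing the phase by $O(1/\ell)$ thus keeps the excess energy $O(1/\ell^2)$.

For the golden frequency, any $\ell$ consecutive phases $\theta_j$ are $O(1/\ell)$-dense on the circle. Every interval of length $2\ell$ therefore contains a suitable translate of $f$. ∎

### S2. Low filling

**Lemma 4.** Let $U\ge-2$ and $\gamma_0=\gamma(e_0)$. For every $\epsilon>0$ there are $\rho_0,C>0$ with the following property. If $N\le\rho_0L$, there are a time $T_0\le CL$ and a configuration $\tau_0$ with $X(\tau_0)\le\epsilon NL$ such that, for all $\sigma$,

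$$k_{T_0}(\tau_0,\sigma)\ge\exp[-\gamma_0X(\sigma)-2\epsilon NL].\tag{S7}$$

*Proof. Step 1: one particle.* Write $p_t^I=e^{-t(h_I-e_0)}$, whose entries lie in $[0,1]$. We claim that there are an integer $a\ge2$ and a time $\vartheta$ such that, for every $x$ and $\Lambda=[x-a,x+a]$,

$$p^\Lambda_\vartheta(x-a,x)\ge e^{-(\gamma_0+\epsilon)a},\qquad p^\Lambda_\vartheta(x,x)\ge e^{-\epsilon a}.\tag{S8}$$

Choose $\eta>0$ with $\gamma(e_0-\eta)<\gamma_0+\epsilon/4$, and set $\vartheta=(\gamma_0+\epsilon)a/\eta$. For $I=[x-a,x]$ and large $a$, Cramer's rule and Eq. (S1) give

$$\int_0^\infty e^{-\eta t}p^I_t(x-a,x)\,dt=|\chi_I(e_0-\eta)|^{-1}\ge e^{-(\gamma_0+\epsilon/3)a}.$$

Times $t>\vartheta$ contribute at most $\eta^{-1}e^{-(\gamma_0+\epsilon)a}$. Hence some $t_x\le\vartheta$ has $p^I_{t_x}(x-a,x)\ge\frac\eta2e^{-(\gamma_0+\epsilon/3)a}$.

By Lemma 3, we can fix $b$, independently of $a$, so that the lowest level on $[x-b,x+b]$ is at most $e_0+\epsilon\eta/(3\gamma_0+3\epsilon)$. The squared amplitude of that state at $x$ is at least some $c_b>0$, by positivity and compactness in the phase. Waiting at $x$ for any time up to $\vartheta$ thus has weight at least $c_be^{-\epsilon a/3}$.

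Waiting for time $\vartheta-t_x$ and then moving proves the first bound in Eq. (S8) for large $a$. Waiting for the whole time proves the second.

*Step 2: separating the particles.* Assume $N\le L/(4a)$, and define

$$y_i=3ai+am_i,\qquad m_i=\big\lfloor\min(x_i-i,\ L-3aN-a)/a\big\rfloor .$$

The $m_i$ are nonnegative and nondecreasing. Moreover, $y_N+a\le L$ and $|y_i-x_i|\le3aN$. By Lemma 2 with $R=4aN$ and $\theta=1/\Omega$, the move from $\sigma$ to $(y_i)$ has weight at least $e^{-C_aN^2}$.

*Step 3: moving them together.* Perform $\lfloor L/a\rfloor$ rounds of duration $\vartheta$. In each round, every positive $m_i$ decreases by one and the other particles wait.

Keep only paths on which each particle stays within distance $a$ of its position at the start of the round. These lanes are disjoint and nonadjacent, so the weight factorizes. By Eq. (S6), it is at least the product of the weights in Eq. (S8).

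The rounds end at $\tau_0=(3ai)_{i\le N}$. Since $a\sum_im_i\le X(\sigma)$, their total weight is at least $e^{-\gamma_0X(\sigma)-\epsilon NL}$. Finally, choose $\rho_0$ so small that $C_aN^2$ and $3aN^2$ are at most $\epsilon NL$. ∎

*Proof of Theorem 3(a).* Choose the sign in $K_\pm$ for which $\gamma_0=0$ and $U\ge-2$. Applying Eqs. (S2) and (S7) to a configuration that maximizes $\psi_0$ gives

$$\psi_0(\tau_0)\ge e^{-2\epsilon NL}L^{-N/2}.$$

Moving to $\tau_0$ and waiting there gives $k_T(\tau_0,\sigma)\ge e^{-6\epsilon NL}L^{-N}$ for all $T\ge T_0$. By Eq. (5),

$$[\bar x]_T\le\epsilon+\frac{6\epsilon}g+\frac{\ln L}{gL}.$$

Since $\epsilon$ is arbitrary, the claim follows. ∎

*Proof of Theorem 2(a).* Take $K=K_-$. Equations (S2) and (S7) give $\psi_0(\sigma)\le\psi_0(\tau_0)e^{\gamma_0X(\sigma)+2\epsilon NL}$. In the normalized state proportional to $e^{-gX}\psi_0$, the probability of $\sigma$ is therefore at most

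$$\exp[-2(g-\gamma_0)X(\sigma)+(4+2g)\epsilon NL].$$

There are at most $L^N$ configurations. Hence $\bar x\le(3+g)\epsilon/(g-\gamma_0)+o(1)$. ∎

### S3. Weak interaction

Let $\mu_F$ solve $\mathcal N(\mu_F)=\rho$, and put $\gamma_F=\gamma(\mu_F)$. Let $K^0$ be $K$ at $U=0$, and let $\mathcal E$ be its ground energy per site in the thermodynamic limit.

**Lemma 5.** For every $\epsilon'>0$ there are $c,C,U_0>0$ with the following property. For $|U|\le U_0$ and large $L$, there is a configuration $\tau$ with $D:=NL/2-X(\tau)\ge cNL$ such that

$$\psi_0(\tau)\ge e^{-(\gamma_F+\epsilon')D},\qquad k_T(\tau,\sigma)\ge e^{-(\gamma_F+\epsilon')D}$$

for uniform $\sigma$ and all $T\ge CL$.

Choose $\epsilon'<g-\gamma_F$. Equation (6) then gives Theorem 2(b), and Eq. (5) gives Theorem 3(b).

*Proof. Step 1: transfer across a block.* Fix an even integer $m$ and $\beta>0$. For an interval $I$ of length $\ell$ and an occupation string $s$ of length $\ell-2m$, define

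$$W_I(s)=\langle1^ms\,0^m|e^{-\beta K_I^0}|0^ms\,1^m\rangle\ge0,\qquad Z_I(\mu)=\sum_sW_I(s)e^{\beta\mu n(s)}.$$

Here $n(s)$ is the particle number of the block. Label its sites $1,\dots,\ell$. Since $m$ is even,

$$Z_I(\mu)=\mathrm{Tr}\big[e^{-\beta(K_I^0-\mu\hat N)}c^\dagger_{\ell-m+1}\cdots c^\dagger_\ell\, c_m\cdots c_1\big].$$

By Wick's theorem, $Z_I=\det(1+e^{\beta(\mu-h_I)})\,|M|$. Here $M$ is the $m\times m$ corner minor of $f(h_I)$, with $f(z)=(1+e^{\beta(z-\mu)})^{-1}$.

Each vector $|i\rangle$ is a polynomial of degree $i-1$ in $h_I$ applied to $|1\rangle$, with leading coefficient $\pm1$. The same holds from the right end. Therefore

$$M=\pm\det\big[\langle1|h_I^{a+b}f(h_I)|\ell\rangle\big]_{a,b=0}^{m-1}.$$

Now use $\langle1|(z-h_I)^{-1}|\ell\rangle=\pm1/\chi_I(z)$. Deform the contour onto the poles $z_k=\mu+i\omega_k$ of $f$, where $\omega_k=(2k+1)\pi/\beta$. The Cauchy-Binet formula gives

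$$M=\pm\beta^{-m}\sum_{S\subset\mathbb Z,\ |S|=m}\ \prod_{k<k'\in S}(z_k-z_{k'})^2\prod_{k\in S}\chi_I(z_k)^{-1}.$$

Let $S_0$ index the $m$ poles nearest the real axis. The zeros of $\chi_I$ lie in a bounded real interval, so for $|\omega|>|\omega'|$,

$$\frac{|\chi_I(\mu+i\omega')|}{|\chi_I(\mu+i\omega)|}\le\Big(\frac{C_\mu+\omega'^2}{C_\mu+\omega^2}\Big)^{\ell/2}.$$

By dominated convergence, the other terms together are negligible relative to the $S_0$ term as $\ell\to\infty$. Thus, uniformly in the position of $I$,

$$\ell^{-1}\ln Z_I(\mu)\to\Phi(\mu)=\int\ln(1+e^{\beta(\mu-E)})\,d\mathcal N(E)-\sum_{k\in S_0}\gamma(z_k).$$

*Step 2: fixing the density.* The function $\Phi$ is smooth, and it is convex as a limit of convex functions. Its derivative tends to $0$ and $\beta$ at the two ends of the real line. Hence $\Psi(r)=\min_\mu[\Phi(\mu)-\beta\mu r]$ is continuous on $(0,1)$.

At the minimizing $\mu$, the exponential Chebyshev inequality shows that $Z_I$ concentrates on $n(s)=(r+o(1))\ell$. There are at most $2^\ell$ strings. One with that density therefore satisfies

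$$\ln W_I(s)\ge\ell\,[\Psi(r)-\ln2-o(1)].$$

Put $\nu=m/\beta$ and $\mathcal P(\mu)=\int(\mu-E)_+\,d\mathcal N$. Since $\gamma(\mu+i\omega)$ increases with $|\omega|$,

$$\Phi(\mu)\ge\beta\big[\mathcal P(\mu)-\nu\gamma(\mu+i\pi\nu)\big].$$

The function $\mathcal P(\mu)-\mu\rho+\mathcal E$ is nonnegative, vanishes only at $\mu_F$, and grows linearly at infinity. The function $\gamma$ is continuous and grows only logarithmically. Given a small $\epsilon>0$, we can therefore fix $\nu$, independently of $m$, so that

$$\Psi(\rho)\ge-\beta\mathcal E-m(\gamma_F+\epsilon).$$

Now fix an even $m\ge1/\epsilon$, and take two values of $r$ close to $\rho$, one on each side. For large fixed $\ell$, every block then has one string of density above $\rho$ and one below, both with

$$\ln W_I(s)\ge-\ell\,[\beta\mathcal E+m(\gamma_F+4\epsilon)].\tag{S9}$$

*Step 3: relaying particles between blocks.* Tile the chain with blocks in the states $0^ms\,1^m$. Choose the denser or the lighter string in each block so that the cumulative particle number stays within $O(\ell)$ of $\rho x$. Use a final segment of length $o(L)$, kept frozen, to make the total exactly $N$. This defines a uniform configuration $\sigma_1$.

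A round has two stages.

- During time $\beta$, every active block changes from $0^ms\,1^m$ to $1^ms\,0^m$.
- During time $1/\Omega$, the pattern $0^m1^m$ at each junction of active blocks changes to $1^m0^m$.

All interior active blocks have now returned to their initial states. Freeze the two outermost active blocks and repeat, for $\lfloor\zeta L/\ell\rfloor$ rounds. At most $3\zeta L$ sites are ever frozen.

For $U=0$ we have $E_0=\mathcal EL+o(L)$. By Eq. (S9), the first stage has weight at least

$$\exp[-mL(\gamma_F+4\epsilon)-C\beta\zeta L-o(L)].$$

By Eq. (S3), the second stage has weight at least $e^{-N}[\Omega^{-m^2}/(m^2)!]^{L/\ell}$.

Take $\ell$ large and $\zeta$ small. Each round then has weight at least $e^{-mL(\gamma_F+8\epsilon)}$ and lowers $X$ by at least $(1-4\epsilon)mL$. For small $\epsilon$, the final configuration $\tau$ therefore has $D\ge cNL$ and

$$k^{U=0}_{T_1}(\tau,\sigma_1)\ge e^{-(\gamma_F+\epsilon'/2)D},\qquad T_1=O(L).$$

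Since $0\le\sum_jn_jn_{j+1}\le N$, we have entrywise $k_{T_1}\ge e^{-|U|NT_1}k^{U=0}_{T_1}$. For small $U$, this extra factor is at least $e^{-\epsilon'D/4}$.

*Step 4: other initial states and later times.* Cut the chain into new blocks of length $\ell'$, with particle numbers $N_b$. Each cut changes $K^0$ by an operator of norm one. Put $\kappa=\mathcal N(\mu_F+\Delta)-\mathcal N(\mu_F-\Delta)$. Counting one-particle levels in each block gives

$$K^0_b-\mu_FN_b\ge-\ell'\mathcal P(\mu_F)+\Delta\big(|N_b-\rho\ell'|-\kappa\ell'\big)-o(\ell').$$

On the other hand, the variational principle gives

$$\langle\psi_0|K^0-\mu_FN|\psi_0\rangle\le-L\mathcal P(\mu_F)+|U|L+o(L).$$

Choose $\Delta$ small, then $\ell'$ large and $U_0$ small. For any prescribed $\xi>0$, this gives $\sum_b\langle|N_b-\rho\ell'|\rangle\le\xi L$.

By Markov's inequality, some $\sigma_*$ has $\sum_b|N_b-\rho\ell'|\le2\xi L$ and $\psi_0(\sigma_*)^2\ge2^{-L-1}$. The distance $d$ between two configurations is the sum over sites of the absolute differences of their cumulative particle numbers. Thus $\sigma_*$ is within $d\le3\xi L^2$ of every uniform configuration.

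By Eq. (S4), such a distance can be covered in time $O(L)$ with weight at least $e^{-C\xi\ln(1/\xi)L^2}$. Use the route $\sigma\to\sigma_*\to\sigma_1\to\tau$, waiting at $\sigma_*$ as long as needed. For small $\xi$, Eq. (S2) gives both assertions. ∎

### S4. Proof of Theorem 1

Here $K=H_0$ and $\mu=\mu_-$. Let $E_{\rm f}$ be the free $N$-particle ground energy.

*Step 1: the Fermi sea.* Given $\epsilon>0$, choose $\eta\le\epsilon$ so that $|\gamma(z)-\gamma_F|\le\epsilon$ for $|z-\mu|\le2\eta$. By result 1, the average of $L^{-1}\ln|\chi_{[1,L]}|$ over $[\mu-\eta,\mu+\eta]$ converges to that of $\gamma$. For large $L$, some $\mu'$ in this interval therefore has

$$|\chi_{[1,L]}(\mu')|\ge e^{(\gamma_F-2\epsilon)L}.$$

Let $P$ project onto the levels of $h_L$ below $\mu'$. Write $P$ as the integral of the resolvent $G$ around a rectangle with one side on $\mathrm{Re}\,z=\mu'$. Take the other three sides far enough away that $\gamma\ge\gamma_F$ on them. For $x\le y$,

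$$|G(x,y;z)|=\big|\chi_{[1,x-1]}(z)\,\chi_{[y+1,L]}(z)/\chi_{[1,L]}(z)\big|.$$

Every $|\chi_I(\mu'+i\omega)|$ increases with $|\omega|$. For $|\omega|\le\eta$, bound the numerator at $\omega=\eta$ and the denominator at $\omega=0$. Use Eq. (S1) for the numerator and on the rest of the contour. This gives

$$|P(x,y)|\le Ce^{4\epsilon L-\gamma_F|x-y|}.$$

Let $|S_0\rangle$ be the corresponding Fermi sea, with $N'$ particles. Its projector is the $N'$th exterior power of $P$. For $|s|\le\gamma_F$ and large $L$,

$$\|e^{-sX}S_0\|\,\|e^{sX}S_0\|\le\|e^{-sx}Pe^{sx}\|^{N'}\le e^{5\epsilon L^2}.$$

Jensen's inequality gives $\|e^{sX}S_0\|\ge e^{s\langle X\rangle_{S_0}}$. Result 1, applied on macroscopic subintervals, gives $\langle X\rangle_{S_0}=N'L/2+o(L^2)$. Consequently,

$$\ln\|e^{-sX}S_0\|\le-sNL/2+o_\epsilon L^2.\tag{S10}$$

Here $o_\epsilon$ denotes a quantity that vanishes as $L\to\infty$ and then $\epsilon\to0$. We used $|N'-N|=o_\epsilon L$, which follows from continuity of $\mathcal N$.

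*Step 2: interacting eigenstates.* Let $H_0\psi=E\psi$ with $\|\psi\|=1$. Since $V\ge0$, we have entrywise

$$|\psi|\le e^{TE}e^{-TK^0}|\psi|.$$

Expand $|\psi|$ in the free eigenstates $|S\rangle$, with energies $E_S$. Put $n_S=|S\triangle S_0|$, and let $n_0$ count the levels within $\Delta$ of $\mu'$.

Conjugation by $e^{-sX}$ gives each normalized creation or annihilation operator norm at most $e^{|s|L}$. Hence $\|e^{-sX}S\|\le e^{|s|Ln_S}\|e^{-sX}S_0\|$. Each changed level outside the window costs at least $\Delta$, so

$$E_S\ge E_{\rm f}+\Delta(n_S-n_0)-o_\epsilon L .$$

Choose $T=|s|L/\Delta$, which cancels the dependence on $n_S$. Sum the at most $2^L$ terms, use Eq. (S10), and let $\epsilon\to0$. For $|s|\le\gamma_F$ we obtain

$$F(s):=\ln\|e^{-sX}\psi\|+\frac{sNL}2\le|s|\,\kappa'L^2+o(L^2),$$

where

$$\kappa'=\mathcal N(\mu+\Delta)-\mathcal N(\mu-\Delta)+\frac{E-E_{\rm f}}{\Delta L}.$$

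The function $F$ is convex, with $F(0)=0$ and $F'(g)=NL(\frac12-\bar x)$. Up to $o(L^2)$, convexity gives

$$F'(g)\ge F'(0)\ge-\kappa'L^2,\qquad F'(g)\le\frac{F(\gamma_F)-gF'(0)}{\gamma_F-g}\le\frac{\gamma_F+g}{\gamma_F-g}\,\kappa'L^2 .$$

This proves Eq. (4) once we show that $E-E_{\rm f}\le(\delta+Vf_\rho)N$.

*Step 3: the interaction energy.* By the variational principle, it suffices to prove that $\sum_j\langle n_jn_{j+1}\rangle\le f_\rho N$ in the free ground state. The bound by $N$ is immediate. It remains to prove the bound by $C\rho^3N$ for small $\rho$.

Now let $P$ project onto the lowest $N$ levels. Apply Lemma 3 on $N$ nonadjacent intervals of length of order $1/\rho$. By the min-max principle, these $N$ levels are at most $e_1+C\rho^2$. In Hilbert-Schmidt norm, Eq. (S5) then gives

$$\|BP\|_2^2\le C\rho^2N,\qquad\|(h_L-e_1)P\|_2^2\le C\rho^4N.$$

Let $\Theta_j$ be the indicator of the sites $i\le j$. Wick's theorem gives

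$$\langle n_jn_{j+1}\rangle=\tfrac12\|P[h_L,\Theta_j]P\|_2^2 .$$

Let $Y$ equal one up to site $j$ and decrease linearly to zero across $I=[j,j+n]$, truncated at $L$ if necessary. For real vectors $f$ and $f'$,

$$\langle f,[h_L,Y]f'\rangle=\sum_i(Y_i-Y_{i+1})\,r_i^{1/2}\big[(Bf)_if'_i-f_i(Bf')_i\big].$$

Thus $\|P[h_L,Y]P\|_2\le Cn^{-1}\|\mathbb 1_IBP\|_2$. The difference $\Theta_j-Y$ is supported in $I$ and bounded by one, so

$$\|P[h_L,\Theta_j-Y]P\|_2\le2\|\mathbb 1_I(h_L-e_1)P\|_2 .$$

Square these bounds and sum over $j$. Each site belongs to at most $n+1$ windows, and hence

$$\sum_j\langle n_jn_{j+1}\rangle\le CN(\rho^2/n+n\rho^4).$$

Taking $n=\lceil1/\rho\rceil$ completes the proof. ∎
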